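# Asymptotic Strength Forces Ultraviolet Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aulakh has argued that Asymptotically Strong (AS) N=1 gauge theories have Large vacua, with condensates exponentially above the mass $m$ of their Higgs fields. His arguments assume either a dynamical superpotential or an ultraviolet gaugino condensate. We derive the Large vacua from holomorphy instead. If an AS theory has a massive vacuum with ordinary infrared gaugino condensation, then every asymptotically free completion of it without flat directions has a Large vacuum. This holds for any simple gauge group and any representation. When the completion respects the discrete R-symmetry we also bound the number of Large vacua from below. We then solve Aulakh's SU(2) model with a **5**-plet, completed by its Spin(5) dual, to all orders in its couplings. It has exactly five Large vacua, one of them with an unbroken U(1), and its unknown function $G(v)$ is algebraic. Finally we obtain symmetry breaking Large vacua in an infinite family that includes SU(5) models.

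## I. Introduction

The Higgs multiplets of realistic Susy GUTs often drive the gauge coupling to a Landau pole $\Lambda$. Aulakh [1] proposed that this pole itself sets the scale of symmetry breaking. His test case was SU(2) with a quintet $\Phi$, for which he postulated the dynamical superpotential

$$
W_d=X^{5/4}\Lambda^{1/2}G(v),\qquad X={\rm Tr}\,\Phi^2,\quad Y={\rm Tr}\,\Phi^3,\quad v=X^3/6Y^2 . \tag{1}
$$

He found Small solutions, which describe the expected low energy physics, and Large ones with $\Phi\sim\Lambda/\lambda^2$, where $\lambda$ is the cubic coupling. The existence of $W_d$ was an assumption, and $G$ was left undetermined.

The furthest development of this idea that we know of is [2]. There the generalized Konishi anomaly [3] expresses the vevs of a large class of AS models through a few basic condensates. Gaugino condensation at the Landau pole is still the central assumption, and those condensates are free inputs.

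A question about vevs of order $\Lambda$ has an answer only once the theory is defined at that scale. We show that the existence of Large vacua depends very little on the definition chosen. At small $m$, infrared gaugino condensation gives $\langle W\rangle\propto m^{3+|b_0|/h}$, where $b_0<0$ is the beta function coefficient and $h$ the dual Coxeter number. Asymptotic strength is exactly what makes this exponent exceed 3. In an asymptotically free (AF) completion without flat directions, however, $\langle W\rangle$ can grow no faster than $m^3$. An algebraic function can do both only if it has a further sheet, and that sheet is a Large vacuum.

Our tools are borrowed. The description of vacua by algebraic equations and their analytic continuation comes from Cachazo, Seiberg and Witten [4] and Ferrari [5]. The completions come from the dualities of Intriligator [6] and of Aharony, Sonnenschein and Yankielowicz [7]. Brodie, Cho and Intriligator [8] discussed the flavourless case of [6] and found the analogue of (1) without a cubic coupling. The loop equations for a symmetric tensor and their perturbative solution are in [9,10], and the treatment of low rank factors is in [11]. What is new here is the existence and counting theorem, and the complete solution of the model of [1] in its dual completion.

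Section II proves the general theorem. Section III solves the SU(2) model, and Section IV extracts $G(v)$ and compares with [1]. Section V treats SU(5) and other unitary groups. Section VI states what remains open.

## II. AS Dynamics and its UV Completion

### A) Setting

Consider a simple gauge group $\mathcal G$ with chiral multiplets $\Phi$ and $b_0<0$. The tree superpotential $W_t(\Phi,m)$ is a homogeneous cubic in the fields and one mass parameter $m$. In terms of the holomorphic coupling,

$$
\Lambda/m=\exp\big(8\pi^2/|b_0|g^2(m)\big). \tag{2}
$$

We call a second N=1 theory, with gauge group $\mathcal G'$ and chiral fields $\phi$, a **rigid completion** if the following hold.

**(C1)** Every gauge factor has $b_i>0$. The superpotential $W'(\phi,m,M)$ is a homogeneous cubic in $\phi$, $m$ and possibly some fixed masses $M$.

**(C2)** At $m=0$ it has a vacuum whose light fields are those of the AS theory. For small $m$ their superpotential is $W_t$ plus terms of degree at least four in $(\Phi,m)$. Their gauge coupling is that of the AS theory, up to terms that vanish at $\Phi=m=0$.

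**(C3)** The cubic $W_3'=W'|_{m=M=0}$ has no invariant flat direction. Precisely, for some compact anomaly free flavour symmetry $K$ of $W'$, possibly trivial, every homogeneous $\mathcal G'\times K$ invariant of positive degree vanishes wherever $\partial W_3'=0$.

Field independent terms of degree at most three can be absorbed into $W'$, so they are no obstacle to (C2). We write $W$ for the exact vacuum value of the superpotential, and define

$$
X=-2\,\partial W/\partial m=\langle\mathcal X\rangle,\qquad \mathcal X=-2\,\partial W'/\partial m .
$$

In the model of [1] this is the $X$ of (1).

We use three standard properties of Susy gauge theories [3–5]:

1. Vevs of chiral operators factorize and obey the chiral ring relations.
2. The classical relations and the generalized Konishi identities are corrected only by terms that are polynomial in the masses and the instanton factors $q_i$ and that respect all symmetries.
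3. Analytic continuation of a vacuum in $m$ gives a vacuum. The number of massless photons is unchanged, except at isolated values of $m$.

### B) A bound on the condensate

**Lemma.** *In every vacuum of a rigid completion,*

$$
X^D+a_1(m)X^{D-1}+\dots+a_D(m)=0, \tag{3}
$$

*where the $a_k$ are fixed polynomials with $\deg a_k\le 2k$.*

*Proof.* Assign degree 1 to $\phi,m,M$, degree $3/2$ to $W_\alpha$, and degree $b_i$ to $q_i$. This grading is a spurious R-symmetry, so all relations are homogeneous. By (C1), each of $m,M,q_i$ has positive degree.

Let $\mathcal P$ be the algebra of Lorentz scalar, $\mathcal G'\times K$ invariant polynomials in $\phi$ and $W_\alpha$. It is finitely generated, by Hilbert's theorem. For an equivariant polynomial $f^I(\phi)$, the Konishi identity at $m=M=q_i=0$ equates $f^I\partial_IW_3'$ to an operator containing $W_\alpha$. Let $\mathcal I$ be the ideal generated by these identities.

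We first show that $\mathcal P/\mathcal I$ is finite dimensional. Any element all of whose terms contain $W_\alpha$ is nilpotent, by Fermi statistics. Let $O$ be a generator that does not contain $W_\alpha$. By (C3) and the Nullstellensatz, $O^j=f^I\partial_IW_3'$ for some $j$ and some polynomials $f^I$. Averaging over $\mathcal G'\times K$ makes $f$ equivariant. Modulo $\mathcal I$, then, $O^j$ equals an operator containing $W_\alpha$, so $O$ is nilpotent too. An algebra with finitely many commuting nilpotent generators is finite dimensional.

Choose homogeneous elements $e_1=1,e_2,\dots,e_D$ that span $\mathcal P/\mathcal I$, with degrees $d_i$. In the full theory, an element of $\mathcal I$ equals a sum of terms that each carry a factor $m$, $M$ or $q_i$. These factors multiply operators of strictly lower degree. By induction on the degree, every element of $\mathcal P$ is therefore a combination of the $e_i$ with coefficients polynomial in $m,M,q_i$.

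In particular $\mathcal Xe_i=\sum_jA_{ij}e_j$, with $A_{ij}$ homogeneous of degree $2+d_i-d_j$. The vector $\langle e_i\rangle$ is non-zero, so $X$ is an eigenvalue of $A$. The $k$th coefficient of the characteristic polynomial of $A$ is homogeneous of degree $2k$, which gives (3). ∎

The induction fails for the AS theory taken alone, because its instanton factor has negative degree.

By the Lemma, $X$ is an algebraic function of $m$, finite at finite $m$. Unless it vanishes identically, it behaves as

$$
X\simeq c\,m^2(\Lambda/m)^{2\rho}\qquad(m\to0),
$$

with $c\ne0$ and $\rho\le1$ rational. We call the vacuum **Large** if $\rho>0$, and **Small** otherwise. By (2), the scale $|X|^{1/2}$ of a Large vacuum exceeds $m$ by a factor proportional to $\exp(8\pi^2\rho/|b_0|g^2)$. This is the exponential hierarchy sought in [1].

### C) Existence and number of Large vacua

Call a classical vacuum of the AS theory at $m\neq0$ **condensing** if all chiral multiplets are massive or eaten and the unbroken gauge algebra is non-abelian. If $m$ gives mass to every field, $\Phi=0$ is such a vacuum.

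The AS theory has an anomaly free discrete R-symmetry when $m$ is treated as a spurion. It acts as $\mathbb Z_{|b_0|}$, with charge 1 for $\Phi$ and $m$ and charge 3 for the superpotential.

**Theorem.** *Let an AS theory have a condensing vacuum, and take any rigid completion.*

*(a) At least one of the quantum vacua arising from the condensing vacuum continues analytically in $m$ to a Large vacuum.*

*(b) Suppose that $\nu$ of these quantum vacua give distinct non-constant functions $X/m^2=f_0+O(m^\delta)$. Then the Large vacua reached from them obey*

$$
\sum_j\rho_j\ \ge\ \nu\delta/2 . \tag{4}
$$

*In particular there are at least $\nu\delta/2$ of them.*

*(c) If $\mathcal G$ is unbroken in the condensing vacuum and the completion respects the discrete R-symmetry, there are at least $|b_0|/2$ Large vacua.*

*Proof.* For $|m|\ll|\Lambda|$, the condensing vacuum has vevs and masses of order $m$ and is weakly coupled at that scale. It is non-degenerate, so the higher terms in (C2) shift it only slightly.

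Below $m$, each simple unbroken factor $H$ is a pure Susy gauge theory. Let $h_H$ be its dual Coxeter number and $I_H$ its embedding index. Threshold matching gives $\Lambda_H^{3h_H}\propto m^{3h_H}(m/\Lambda)^{I_H|b_0|}$. Its gaugino condensate therefore adds to $W$ the term

$$
c_H\,\omega\,m^3(m/\Lambda)^{\delta_H},\qquad \delta_H=I_H|b_0|/h_H>0,\quad \omega^{h_H}=1,\quad c_H\neq0 . \tag{5}
$$

It follows that $f=X/m^2$ tends to the same finite classical value $f_0$ in all these vacua as $m\to0$. Two vacua that differ only in the phase $\omega$ of one factor have different functions $f$. So $f$ is non-constant in at least one of them.

Let $\mathcal C$ be the compact Riemann surface of this algebraic function. By (3), $f$ has no pole over any finite $m\neq0$. The degree bound in (3) gives $X=O(m^2)$ at large $m$, so $f$ has no pole over $m=\infty$ either. But a non-constant meromorphic function on $\mathcal C$ must have a pole. It therefore has one over $m=0$, and such a pole is a Large vacuum. This proves (a).

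For (b), take the union of the surfaces through the $\nu$ vacua. A point over $m=0$ with ramification index $e$ represents $e$ vacua, and a term $m^\alpha$ has order $e\alpha$ there. Thus $f-f_0$ has at least $\nu\delta$ zeros and exactly $2\sum_j\rho_j$ poles, counted with multiplicity. The numbers of zeros and poles are equal, which gives (4). The count follows from $\rho_j\le1$.

For (c), the discrete symmetry allows only superpotential terms of degree $3+k|b_0|$ and gauge kinetic terms of degree $k|b_0|$. The higher terms in (C2) then affect $f$ only at order $m^{|b_0|}$. So (5) is the leading correction to $f_0$, and (b) applies with $\nu=h$ and $\delta=|b_0|/h$. ∎

The gaugino condensate is enhanced as well. In a completion with the single scale $\Lambda$, it is $S=\Lambda^{b_0}\partial W/\partial\Lambda^{b_0}$, and dimensional analysis gives $b_0S=3W-m\,\partial_mW$. In a Large vacuum $W=W(0)+c'm^{3-2\rho}+\dots$ with $c'\ne0$. Hence

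$$
b_0S=3W(0)+2\rho\,c'm^{3-2\rho}+\dots,
$$

and $S/m^3$ diverges at least as fast as $(\Lambda/m)^{2\rho}$. An exponentially large gaugino condensate, which is an input in [2], thus follows from ordinary infrared condensation.

### D) Rigidity cannot be dropped

Take SU($k$) with $F>3k$ flavours of common mass $m$. By Seiberg duality [12] it has a completion SU($F-k$), with $F$ flavours $Q,\tilde Q$ and a singlet matrix $\Xi$:

$$
W'={\rm tr}\,\Xi\tilde QQ-\tfrac12mM\,{\rm tr}\,\Xi .
$$

This is the superpotential of [13]. It obeys (C1) and (C2), but $\Xi\propto1$ is a flat direction of its cubic part.

The Susy vacua follow from the exact superpotential $(F-k)(q\det\Xi)^{1/(F-k)}-\frac12mM\,{\rm tr}\,\Xi$. There are $k$ of them, with $X\propto m^{F/k-1}$ for all $m$. Every one is Small.

## III. The SU(2) AS Model

### A) The completion

The model of [1] has $b_0=-4$ and

$$
W_t=-\frac m2{\rm Tr}\,\Phi^2+\frac\lambda3{\rm Tr}\,\Phi^3 .
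$$

Three vacua are visible at small $m$. Two confining ones lie at $\Phi=0$. Their values of $W$ differ by $4\Lambda_d^3$, where $\Lambda_d^3=m^5/\Lambda^2$ in the normalization of [1]. The third has $\Phi=(m/\lambda)\,{\rm diag}(-1,-1,2)$, an unbroken U(1), and $W\simeq-m^3/\lambda^2$.

The duality of [6,8] relates SO($N$) with a traceless symmetric tensor and superpotential ${\rm Tr}\,\Sigma^{k+1}$ to the same theory with gauge group SO($4k-N$). For $k=2$ and $N=5$ the dual is the quintet model. We therefore take Spin(5) with $\Sigma$ in the **14** and

$$
W'=-\frac\mu2{\rm Tr}\,\Sigma^2+\frac\lambda3{\rm Tr}\,\Sigma^3 , \tag{6}
$$

rescaling $\Sigma$ so that the two cubic couplings agree.

This theory has $b=9-7=2$, so (C1) holds, and (C2) is the statement of the duality. At $\mu=0$ the F-terms give $\Sigma^2=a^2\cdot1$. Five eigenvalues $\pm a$ cannot sum to zero unless $a=0$, so $\Sigma$ is nilpotent and (C3) holds. The Theorem thus guarantees a Large vacuum. We now find all of them.

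At large $\mu$ the theory is weakly coupled, and its classical vacua preserve ${\rm SO}(5-n)\times{\rm SO}(n)$ with $n=0,1,2$.

- For $n=0$ there are three quantum vacua.
- For $n=1$ the two SU(2) condensates are aligned in two vacua and opposed in a third. The two opposed choices are related by a gauge transformation.
- For $n=2$ there are two vacua, each with a photon.

So there are eight vacua to continue to $\mu=0$.

### B) Solution of the loop equations

We keep $N$ general for the moment. Let $q$ be the instanton factor, $S'=q\,\partial W/\partial q$, and $X'=\langle{\rm Tr}\,\Sigma^2\rangle$. The resolvents

$$
T(z)=\Big\langle{\rm Tr}\frac1{z-\Sigma}\Big\rangle,\qquad R(z)=-\frac1{32\pi^2}\Big\langle{\rm Tr}\frac{W_\alpha W^\alpha}{z-\Sigma}\Big\rangle\simeq\frac{2S'}z
$$

obey [9,10]

$$
[V'R]_-=\tfrac12R^2,\qquad [V'T]_-=TR-2\,\partial_zR,\qquad V'=\lambda z^2-\mu z+g_1 . \tag{7}
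$$

Here $[\;]_-$ keeps the negative powers of $z$, and $g_1$ is fixed by ${\rm Tr}\,\Sigma=0$. Put $y=V'-R$. Then (7) says that $y^2-V'^2$ and $yT-2\partial_zy$ are polynomials of degree at most one.

A factor SO($n$) with $n\le2$ carries no glueball [11], so its cut is closed and $T$ has a pole of residue $n$ there. In general such a prescription can differ from the gauge theory by instanton counterterms [11]. For $N=5$, where $q$ has dimension two, the only possible counterterm is the field independent $\lambda^4q\mu$. It is common to all vacua and is fixed by (C2).

Let $a$ be the centre of the open cut and $u=z-a$. Then

$$
y=\lambda(u-p)\sqrt{u^2-4t},\qquad p=\xi+\zeta,\quad t=\xi\zeta,\quad e=\xi-\zeta=\sqrt{p^2-4t},
$$

where $\xi,\zeta$ are parameters and the classical limit is $\zeta\to0$. The residues of $T$ at $u=p$ and at infinity determine it:

$$
T=\frac1{\sqrt{u^2-4t}}\Big[N-4+\frac{(n-2)e}{u-p}\Big]+\frac2{u-p}+\frac{2u}{u^2-4t}.
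$$

With $M_1=2p+(n-2)e$, the large $u$ expansions are

$$
y=\lambda\Big(u^2-pu-2t+\frac{2tp}u+\dots\Big),\qquad T=\frac Nu+\frac{M_1}{u^2}+\frac{2Nt+pM_1}{u^3}+\dots
$$

The first gives $\mu/\lambda=2a+p$ and the value of $S'$. Tracelessness gives $a=-M_1/N$. Hence

$$
\frac\mu\lambda=\frac{(N-4)p-2(n-2)e}N,\qquad X'=\frac N4\Big(3p^2-2e^2-\frac{\mu^2}{\lambda^2}\Big),\qquad S'=-\lambda tp . \tag{8}
$$

Dimensional analysis supplies

$$
3W=-\tfrac12\mu X'+(2N-8)S' . \tag{9}
$$

It remains to relate $\xi$ and $\zeta$ to $q$. At fixed $\lambda$, (8) gives

$$
X'd\mu-\tfrac12\mu\,dX'=\tfrac\lambda2\big[(N-4)e-3(n-2)p\big](p\,de-e\,dp),
$$

$$
dS'=-\tfrac\lambda4\big[(3p^2-e^2)\,dp-2pe\,de\big].
$$

Substituting these into the differential of (9), we get

$$
dW+\tfrac12X'd\mu=S'\big[(N-4)\,d\ln t+(n-2)\,d\ln(\xi/\zeta)\big].
$$

By definition the left side equals $S'\,d\ln q$. So in each vacuum either $S'$ vanishes identically, or $\xi^{N+n-6}\zeta^{N-n-2}$ is a constant multiple of $q$.

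The constant follows from the threshold relation, eq. (2.13) of [11]. At large $\mu$ it reads $S'^{\,N-n-2}\simeq\lambda^{N-n+2}q\,(-\xi)^{N-3n+2}$, while (8) gives $S'\simeq-\lambda\xi^2\zeta$. For $N=5$ we obtain

$$
\zeta=0\qquad\text{or}\qquad \xi^{\,n-1}\zeta^{\,3-n}=\lambda^4q\equiv L^2 . \tag{10}
$$

The second alternative has $3-n$ semiclassical solutions. We call them A ($n=0$), B$_\pm$ ($n=1$) and C ($n=2$).

The remaining two vacua have $\zeta=0$. One is B$_0$, the $n=1$ vacuum with opposed condensates. The other is C$_0$, the $n=2$ vacuum in which the SO(3) condensate cancels against an instanton in the broken group, as happens for SO($N$) with $N-3$ flavours [14]. The duality also requires this cancellation: a Coulomb vacuum must meet B$_0$ at $\mu=0$, where (8) gives $X'=10t$ for $n=2$.

### C) Matching to the SU(2) parameters

By (8) and (9), B$_0$ has $W=-\frac{10}{27}\mu^3/\lambda^2$ and C$_0$ has $W=-5\mu^3/\lambda^2$. The difference must equal $-m^3/\lambda^2$, so we set $m=5\mu/3$. We also add $\frac{10}{27}\mu^3/\lambda^2$ to (6), as (C2) requires. With $\hat m=m/\lambda$, the solution becomes

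$$
\hat m=\frac{(5-2n)\xi+(2n-3)\zeta}3,\qquad X=\frac34\big(\xi^2+10\xi\zeta+\zeta^2-\hat m^2\big),\qquad \frac W\lambda=-\frac{\hat mX}6-\frac23\xi\zeta(\xi+\zeta). \tag{11}
$$

On branch A put $\zeta=-s$ and $r=s^2/L^2$. Then $\xi=-sr$, and the three vacua are the roots of

$$
\hat m=s\big(1-\tfrac53r\big). \tag{12}
$$

Table I lists the result, which is exact in $m$ and $\lambda$.

| Vacuum | $W/\lambda$ | $X$ | Photon |
|---|---|---|---|
| A (three) | $-s^3r\,(1-\frac{11}3r+\frac{10}{27}r^2)$ | $s^2r\,(10-\frac43r)$ | no |
| B$_\pm$ | $\mp2L\hat m^2-\frac53L^2\hat m\mp\frac8{27}L^3$ | $\frac{10}3L^2\pm8L\hat m$ | no |
| B$_0$ | $0$ | $0$ | no |
| C | $-\hat m^3-3L^2\hat m$ | $6L^2+6\hat m^2$ | yes |
| C$_0$ | $-\hat m^3$ | $6\hat m^2$ | yes |

**Table I:** The eight vacua.

The root $s\simeq\hat m$ of (12) has $W\simeq-m^5/\lambda^4L^2$. This root and B$_0$ are the two confining vacua of the SU(2) model. The power $m^5$, which reflects the index 10 of the quintet, has come out of the Spin(5) calculation. Equating the splitting to $4m^5/\Lambda^2$ fixes the last constant:

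$$
L=\Lambda/2\lambda^2 . \tag{13}
$$

There are two further checks. First, (8) with $N=3$, $n=0$, $\xi=s$ and $\zeta=sr$ reproduces (12) and the value of $X$ on A. So branch A also solves the loop equations of the quintet model itself.

Second, Table I gives

$$
W_{\rm C}-W_{{\rm B}_+}=-\lambda\big(\hat m-\tfrac23L\big)^3,\qquad X_{\rm A}-X_{{\rm B}_+}=-\frac2{3L^4}(s+L)^4(2s^2-8sL+5L^2).
$$

Three separately normalized branches therefore meet at $\hat m=\frac23L$, $s=-L$. Their superpotentials split there with the same powers, 3 and 5, as at $m=0$.

## IV. Interpretation of the Condensates

**Large vacua.** At $m=0$, (12) has the roots $s=0$ and $s=\pm\sqrt{3/5}\,L$. Thus three of the eight vacua are Small, and they are the three found semiclassically. The other five are Large, all with $\rho=1$:

$$
X\big|_{m=0}=\frac{\Lambda^2}{\lambda^4}\times
\begin{cases}
207/250 & \text{two vacua on A},\\
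5/6 & {\rm B}_\pm,\\
3/2 & {\rm C}.
\end{cases} \tag{14}
$$

This establishes the scaling $\Phi\sim\Lambda/\lambda^2$ of [1] and supplies the coefficients. The gaugino condensate is $S=-\frac14L\,\partial_LW$. At $m=0$ it equals $\mp\frac{12}{25}(\frac35)^{3/2}\lambda L^3$ on A and $\pm\frac29\lambda L^3$ on B$_\pm$.

Vacuum C has a massless photon, and no other vacuum meets it at $m=0$. It realizes the breaking to U(1) at the UV scale, with no mass in the superpotential. It differs in detail from the corresponding solution in [1], which has $X=\pm\frac95\Lambda^2/\lambda^4$ and $S\propto\Lambda^3$. We find $S=\frac32L^2m$, so in the massless limit this breaking needs no gaugino condensate.

**The dynamical superpotential.** Define $Y=3\,\partial W/\partial\lambda$ at fixed $m$ and $\Lambda$. By (13) this is equivalent to the Konishi relation $\lambda Y-mX=20S$; our sign for $S$ is opposite to that of [1]. On branch A,

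$$
S=-\tfrac12\lambda s^3r(1+r),\qquad Y=s^3r^2\big(-28+\tfrac{20}9r\big).
$$

The Legendre transform of $W$ is then

$$
W_d=W+\frac m2X-\frac\lambda3Y=4\lambda s^3r(1+r).
$$

Eliminating $\lambda$ through $\lambda^4=r\Lambda^2/4s^2$ gives $W_d^4=64\Lambda^2s^{10}r^5(1+r)^4$. This has exactly the form (1), with

$$
\boxed{\;G^4=\frac{486\,(1+r)^4}{(15-2r)^5},\qquad v=\frac{(15-2r)^3}{4r\,(63-5r)^2}\;} \tag{15}
$$

Equation (15) decides among the cases left open in [1]. The Small solution is $r\to0$, where $v\to\infty$ and $G$ is a power series in $1/v$. In the notation of [1], $\gamma_\infty=0$ and $\gamma'_\infty=-1$.

For a Large solution, [1] requires $5G+12vG'=0$. By (15), $G^{12}v^5\propto(1+r)^{12}r^{-5}(63-5r)^{-10}$, so the condition becomes

$$
\frac{12}{1+r}-\frac5r+\frac{50}{63-5r}=0 .
$$

It holds at $r=3/5$, which gives $v_0=23^3/40000$.

The limit $G^4\to2/5^5$ is half the value found by decoupling in [1]. The reason is that our two Small confining vacua have $W\simeq0$ and $-4\Lambda_d^3$, rather than $\pm2\Lambda_d^3$. The completion generates the field independent term $-2m^5/\Lambda^2$, which (C2) allows and which breaks the discrete R-symmetry from $\mathbb Z_4$ to $\mathbb Z_2$. Subtracting this term would change $G$ but would not change (14).

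## V. AS GUTs

Consider SU($k$) with an adjoint, a singlet $\sigma$ and $F\ge2k+3$ flavours. Take a generic U($F$) symmetric superpotential that is cubic in the fields and $m$. The theory is AS, with $|b_0|=F-2k$.

According to [7], SU($N$) with an adjoint $A$, $F$ flavours $Z,\tilde Z$ and superpotential ${\rm Tr}A^3+3\tilde ZAZ$ is dual to the same theory with gauge group SU($F-N$). The two quadratic flavour singlets of one theory are invertible linear combinations of those of the other. Choose $N=F-k$, which is AF with $b=|b_0|$, and take

$$
W'={\rm Tr}A^3+3\tilde ZAZ+\ell_1\,{\rm Tr}A^2+\ell_2\,\tilde ZZ+P ,
$$

where $\ell_1,\ell_2$ are linear forms and $P$ is a cubic form in $(\sigma,m)$.

This theory has the discrete R-symmetry. Since $|b_0|\ge3$, the symmetry forbids terms of degree one or two in the dual superpotential. The terms of degree three have the same form as $W'$, with $\ell_1,\ell_2$ linearly transformed and $P$ shifted by a cubic in them. Hence (C1) and (C2) hold, and generic couplings correspond to generic couplings.

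To check (C3), first choose the couplings so that $W_3'={\rm Tr}\hat A^3+3\tilde Z\hat AZ$ with $\hat A=A+\sigma$. The F-terms include $\hat A^2=-Z\tilde Z$ and $\hat AZ=0$, which imply $\hat A^3=0$. The invariants of ${\rm SU}(N)\times{\rm U}(F)$ are generated by traces of words in $\hat A$ and $Z\tilde Z$. These reduce to traces of powers of the nilpotent $\hat A$, so they all vanish.

Now (C3) says that $f\mapsto f^I\partial_IW_3'$ maps onto the invariants of some degree divisible by the degrees of all the generators. Surjectivity is a Zariski open condition on the couplings, so (C3) holds generically.

For $k=k_1+k_2$ with $k_1>k_2\ge1$, the AS theory has a condensing vacuum preserving ${\rm SU}(k_1)\times{\rm SU}(k_2)\times{\rm U}(1)$. It is the usual adjoint vacuum when $\sigma$ is massive and decoupled, and it persists for generic couplings because it is non-degenerate. By (5) and the discrete symmetry, part (b) of the Theorem applies with $\nu=k_1k_2$ and $\delta=|b_0|/k_1$.

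**Corollary.** *These vacua continue to at least $k_2(F-2k)/2$ Large vacua, each with a massless photon. In particular, for SU(5) with ${\bf24}+{\bf1}+F({\bf5}+\bar{\bf5})$ and $F\ge13$, the ${\rm SU}(3)\times{\rm SU}(2)\times{\rm U}(1)$ vacua continue to at least $F-10$ Large vacua with unbroken hypercharge.*

## VI. Concluding Remarks

The Large vacua of [1] need not be postulated. They occur in every rigid completion of an AS theory with a condensing vacuum. The Theorem rests on the standard chiral ring properties listed in Section II and uses no duality. The examples rely in addition on the dualities of [6,7], and the exact solution on the loop equations and low rank prescription of [9–11].

Three limitations remain. The numbers in (14) and the function (15) belong to the Spin(5) completion, and only the existence of a Large vacuum is common to all rigid completions. In general we have shown $0<\rho\le1$, with $\rho=1$ established for the quintet model. Finally, our examples have no chiral families, and their colour and weak factors confine. Whether a Large vacuum can keep the whole Standard Model light is not settled here.
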